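# Planar connectivity augmentation is hard without a budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akitaya et al. proved that, for 2 ≤ c < k ≤ 5, it is NP-complete to decide whether at most τ new edges can make a c-connected planar graph k-connected and planar. We determine exactly when this hardness survives if any number of edges may be added. In particular, it is NP-complete to decide whether a 4-connected planar graph has any 5-connected planar augmentation. For straight-line drawings we prove the same for every target connectivity k ≥ 4, with up to ℓ crossings per edge, even when the input is a tree. Here ℓ ≥ 0 is arbitrary for k = 4, 5. For larger k we need ℓ ≥ 450k², which is optimal up to the constant. None of these problems has an approximation algorithm with any ratio unless P = NP.

## 1. Introduction

An *augmentation* of a graph G is a simple supergraph on the same vertex set. There are three standard settings.

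- **Abstract:** the augmentation must be planar.
- **Topological:** it must extend a given plane embedding of G.
- **Geometric:** G is a plane straight-line graph with no three vertices collinear, and new edges are segments.

A drawing is *ℓ-plane* if every edge is crossed at most ℓ times. Unless stated otherwise, ℓ = 0.

### Previous results

The strongest known hardness result is Theorem 1 of Akitaya, Dallant, Demaine, Kaufmann, Kleist, Stock, Tóth and Ueckerdt [1]. For 2 ≤ c < k ≤ 5, in all three settings, it is NP-complete to decide whether a c-connected graph has a k-connected augmentation **with at most τ new edges**. The same holds for 1-plane topological and geometric augmentations. Earlier hardness results with a budget τ are due to Kant and Bodlaender [8] and Rutter and Wolff [11]. Dehaleesan, Khan and Misra [4] have since solved some special cases in polynomial time.

Removing the budget gives the *feasibility problem*: is there any k-connected augmentation? It is known to be polynomial in the following cases.

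- For k = 3 in the abstract and topological settings, any triangulation works.
- For k = 3 in the geometric setting, an instance with at least four vertices is feasible exactly when the points are not in convex position and no edge is a chord of their convex hull [2].
- For k = 4, Biedl, Kant and Kaufmann [3] solve it for embedded graphs and for 2-connected abstract graphs.

Hardness without a budget is known for degree conditions. Hartmann, Rollin and Rutter [6] treat regular augmentations, where the number of new edges is prescribed. Pilz, Rollin, Schlipf and Schulz [10] show that geometric augmentation to minimum degree five is NP-complete.

### New results

**Theorem 1.** It is NP-complete to decide whether a 4-connected planar graph has a 5-connected planar augmentation. This holds in all three settings, even if every face has length at most six.

**Theorem 2.** Fix k ∈ {4,5} and ℓ ≥ 0, or fix k ≥ 6 and ℓ ≥ 450k². It is NP-complete to decide whether a plane straight-line graph has a k-connected ℓ-plane geometric augmentation. This holds both for min(k−1, 5)-connected inputs and for trees.

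**Corollary 3.** For 2 ≤ c < k ≤ 5 and ℓ = 0, feasibility for c-connected inputs has the following complexity. The bold entries are new.

| | abstract | topological | geometric |
|---|---|---|---|
| k = 3 | P | P | P |
| k = 4 | P | P | **NP-complete** |
| k = 5 | **NP-complete** | **NP-complete** | **NP-complete** |

These results strengthen [1] in three ways.

1. **No budget.** The budget is removed from 11 of the 18 crossing-free problems of [1, Theorem 1]. It cannot be removed from the other seven unless P = NP. An approximation algorithm must find a solution whenever one exists, so the 11 problems admit none, with any ratio, unless P = NP.
2. **All connectivities.** Hardness in [1] is limited to k ≤ 5 and ℓ ≤ 1. Theorem 2 covers every k ≥ 4. Its range of ℓ is optimal up to the constant, since k-connected ℓ-plane graphs exist only for ℓ = Ω(k²) [1, Proposition 1].
3. **Trees.** Table 1 of [1] lists the augmentation of trees to connectivity 4 and 5 as open. Theorem 2 settles both entries in the geometric setting.

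Both proofs also work with "minimum degree at least k" in place of "k-connected". This extends the theorem of [10] to abstract planar graphs, and lowers its degree from five to four in the geometric setting.

All these problems are in NP: guess the new edges and, where relevant, the embedding. It remains to prove hardness.

## 2. Tools

### 2.1 The source problem

An *AND/OR graph* is a connected loopless cubic plane multigraph whose vertices are labelled AND or OR. Each AND vertex has one *special* incident edge. An orientation is *valid* if

- every OR vertex has an incoming edge, and
- at every AND vertex, the special edge is incoming or both other edges are incoming.

This is the constraint logic of Hearn and Demaine [7]. We include the standard proof of the version we need.

**Lemma 4.** It is NP-hard to decide whether an AND/OR graph has a valid orientation.

*Proof.* Reduce from planar 3-SAT [9]. After routine simplification, every clause has two or three literals and every variable occurs at least twice. Make the incidence graph connected by joining components with clauses (x ∨ z) and (y ∨ z), where z is new.

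Replace a variable with d occurrences by copies x₁, …, x_d in their cyclic order, and add the clauses (¬x_i ∨ x_{i+1}) cyclically. This preserves planarity and satisfiability. Each variable now occurs twice with one sign and once with the other. Make it an AND vertex whose special edge is the single occurrence. Make each 3-clause an OR vertex, and replace each 2-clause by an edge between its two variables.

Read an edge leaving a variable as the assertion that the corresponding literal is true. An orientation is valid exactly when these assertions are consistent and every clause contains an asserted literal. ∎

### 2.2 Robust sets and caps

Call a vertex set A of a graph H *t-robust* if, whenever |S| < t, the set A∖S lies in one component of H−S. A *t-fan* from v to A consists of t paths from v to distinct vertices of A, disjoint except at v. The following facts are immediate.

- The vertex set of a t-connected subgraph is t-robust.
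- If two t-robust sets are joined by t disjoint paths, their union is t-robust. Single vertices count as paths.
- Adding a vertex that has a t-fan to a t-robust set keeps the set t-robust.

Let C be a cycle with vertices v_i (i ∈ ℤ_m), where m ≥ 3. To build the *cap* on C, put inside it two nested cycles (w_j) and (s_j), with j ∈ ℤ_{2m}, and a centre o. Join v_i to w_{2i−1}, w_{2i} and w_{2i+1}. Join w_j to s_j and s_{j+1}. Join o to every s_j. The cap has 5m+1 vertices, and all its inner faces are triangles.

**Lemma 5.** Every cap is 5-connected.

*Proof.* The set A = {o} ∪ {s_j} is 5-robust. This is clear when o is not deleted. Otherwise at most three vertices are deleted from the graph on the w_j and s_j. That graph is the square of a cycle, so it is 4-connected.

Every other vertex has a 5-fan to A. We list the paths without their first vertex.

- From w_j, with i = ⌈j/2⌉: s_j; s_{j+1}; w_{j−1}s_{j−1}; w_{j+1}s_{j+2}; v_i v_{i+1}w_{j+3}s_{j+3}.
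- From v_i: w_{2i+r}s_{2i+r} for r = −1, 0, 1; and v_{i±1}w_{2i±2}s_{2i±2}. ∎

We also use two drawing theorems. In both, the drawing is obtained by solving a rational linear system.

- A 3-connected plane graph has a straight-line drawing with strictly convex faces (Tutte [12]).
- If the boundary of a triangulated disc has no chords, then any drawing of the boundary as a convex polygon extends to a plane straight-line drawing. Straight angles are allowed (Floater [5]).

## 3. Proof of Theorem 1

Let Γ be an AND/OR graph.

### 3.1 Construction

**Junctions.** For each vertex of Γ, take a disc with boundary cycle

(a, x, b, d, y, h, z, a′)

and three inner vertices p, f, g. At an OR vertex, a and a′ are distinct and adjacent. At an AND vertex, a′ = a. The inner faces are the five triangles

xpb, pfg, fgh, gyh, fzh

and the two *rooms*

R = (a, x, p, f, z, a′) and R′ = (b, p, g, y, d).

Thus R is a pentagon at an AND vertex and a hexagon at an OR vertex.

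The boundary paths axb, dyh and hza′ are the *ports*, and x, y, z are their *terminals*. Assign the ports to the three incident edges of Γ in cyclic order. At an AND vertex, assign y to the special edge.

**Wires.** For each edge of Γ, take a path u₀…u₈. Give u_i a left neighbour l_i and a right neighbour r_i. For 0 ≤ i ≤ 7:

- if i is even, identify l_i with l_{i+1} and add the edge r_i r_{i+1};
- if i is odd, identify r_i with r_{i+1} and add the edge l_i l_{i+1}.

Each edge u_i u_{i+1} lies in one triangle and one quadrilateral. These eight quadrilaterals are also called rooms. Glue the paths l₀u₀r₀ and l₈u₈r₈ to the two ports of the edge, following the embedding of Γ.

**Caps.** The junctions and wires form a thickening of Γ on the sphere. Each face of Γ leaves a hole bounded by a cycle. Fill each hole with a cap, and call the resulting plane graph G.

The rooms are the only non-triangular faces of G. Let D consist of all vertices u_i, including the terminals, and all vertices p, f, g. Every vertex of D has degree four. The set A = V(G)∖D is the union of the caps.

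**Lemma 6.** The set A is 5-robust, and G is 4-connected.

*Proof.* The caps on the two sides of a wire are joined by the five disjoint paths l_i u_i r_i with i even. The dual of Γ is connected, so A is 5-robust by Lemma 5.

It remains to give each vertex of D a 4-fan to A.

- For 1 ≤ i ≤ 7, the vertex u_i is adjacent to l_i and r_i. Through u_{i−1} and u_{i+1} it also reaches the opposite corners of its two rooms.
- A terminal has three such paths in its wire. Its fourth path is xpfh, ygpb or zfpb.
- From p, use pb, pxa, pfh, pgyd.
- From f, use fh, fza′, fpb, fgyd.
- From g, use gh, gyd, gpb, gfza′. ∎

### 3.2 An augmentation gives a valid orientation

Let G′ be any planar augmentation of G with minimum degree at least five. By Whitney's theorem, G has a unique embedding. Hence the new edges are non-crossing diagonals of rooms.

Say that a room *feeds* a vertex if it contains a new edge at that vertex. Every vertex of D must be fed. Every triangulation of a polygon with at least four vertices has two non-consecutive ears. Therefore:

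> Every room has two non-consecutive vertices that it does not feed.

In particular, a room of a wire feeds at most one of its two vertices u_i, u_{i+1}. A wire has nine vertices u_i and eight rooms, so at least one of its terminals is fed by its junction. Direct the corresponding edge of Γ away from such a junction.

Consider a junction. If it does not feed y, then the edge at y is incoming, and the orientation is valid there.

Suppose it feeds y. The only room at g is R′, so R′ feeds both g and y. Since b and d are consecutive, R′ does not feed p. Thus R feeds p. It also feeds f, which lies in no other room.

- At an AND vertex, the only non-consecutive pair among z, a, x is {x, z}. So neither x nor z is fed by the junction, and both their edges are incoming.
- At an OR vertex, a and a′ are consecutive. So one of x, z is not fed by the junction, and its edge is incoming.

The orientation is valid.

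### 3.3 A valid orientation gives a 5-connected augmentation

Given a valid orientation, triangulate each junction so that it feeds the terminals of its outgoing edges. One row of the following table always does this. Every row also feeds p, f and g.

| terminals fed | in R, add all diagonals at | in R′, add all diagonals at |
|---|---|---|
| x, z | x | d |
| y at an AND vertex; y, z at an OR vertex | a | b |
| x, y at an OR vertex | a′ | b |

In a wire directed from u₀ to u₈, add the diagonal at u_{i+1} to the room containing u_i u_{i+1}. Treat the opposite direction symmetrically. The result is a triangulation T of minimum degree at least five. It is simple, because two faces of a 3-connected plane graph meet in at most a vertex or an edge.

The induced graph T[D] is 2-degenerate. Its edges are the wire paths and, in each junction, xp, pf, fz, pg, fg, gy and possibly xf, xz. Delete u₁, …, u₇ from every wire, and then y, g, p, x, f, z from every junction in this order. Each vertex has degree at most two when it is deleted. Writing e(X) for the number of edges inside X, we get

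$$e(X)\le 2|X|-3\qquad\text{for all }X\subseteq D\text{ with }|X|\ge2. \tag{1}$$

Suppose T is not 5-connected. By Lemma 6 it has a minimal separator S of size four, and some component X of T−S lies in D. All degrees are at least five, so |X| ≥ 2.

A minimal separator of a triangulation induces a cycle. Planarity of T[X ∪ S] therefore gives

$$e(X)+e(X,S)+4\le 3(|X|+4)-6 .$$

The degree bound gives 2e(X) + e(X,S) ≥ 5|X|. Subtracting yields e(X) ≥ 2|X| − 2, contrary to (1). So T is 5-connected.

Finally, draw G by Tutte's theorem with a triangular outer face, and perturb the vertices into general position. The rooms are convex, so T is a geometric augmentation of this drawing. Section 3.2 applies to every abstract augmentation. The reduction therefore works in all three settings. ∎

## 4. Proof of Theorem 2

Fix k and ℓ, and put K = max(k, 5). We use vertices of degree k−1, called *guards*, that can acquire a new neighbour only along a few prescribed segments. We shield them with pinwheels of edges, an idea used in [1] to force many crossings.

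Below, M is a large constant. Each small displacement is much smaller than all earlier ones. Only finitely many local configurations occur in Steps 1–5, so the parameters there depend only on k and ℓ.

### 4.1 Construction

Let e₀ = (1,0), e₁ = (0,1) and e₂ = (−1,−1), with indices modulo 3. The *honeycomb* has black vertices M(i,j) with i+j ≡ 0 and white vertices M(i,j) with i+j ≡ 1 modulo 3. A black vertex v is adjacent to the three points v+Me_i.

Its symmetries include translations, the linear map e_i ↦ e_{i+1}, and a colour-swapping affine map with linear part e_i ↦ −e_{−i}. Together they act transitively on incident vertex–edge pairs, and they preserve the rules of Step 1.

Given an AND/OR graph Γ, find a subdivision Γ′ of it in the honeycomb in which every edge has at least K+2 inner vertices. To do so, scale up a planar orthogonal grid drawing [13]. Contracting one parallel class of honeycomb edges gives the square grid, and uncontracting lifts the drawing to the honeycomb. This takes polynomial time.

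**Step 1: islands and rooms.** Every vertex of Γ′ is a guard. It lies inside a triangle, its *island*, whose sides are directed.

- A black guard v has sides v+e_{i+1} → v+e_i.
- A white guard u has sides u−e_{i+2} → u−e_i.

An edge vu of Γ′, with u = v+Me_i, gets the trapezoidal *room*

(v+e_{i+1}, v+e_i, u−e_i, u−e_{i+2}).

An island side shared with a room is a *gate*. The other island sides are *closed*. The room side joining the tails of the two gates is the *wall*.

**Step 2: AND vertices.** By symmetry, let the AND vertex be the black vertex v = (0,0), with its special edge in direction e₁. Its other neighbours are u = Me₀ and z = Me₂. Add a guard x = (5,−2) with island p → q → r → p, where

p = (1,0), q = (7,−1), r = x + (z−x)/M ≈ (4,−3).

The corner p is shared with the island of v. Replace the room of vu by the convex pentagon

((0,1), p, q, (M−1,0), (M+1,1)).

It has the same wall as before, and one gate for each of v, x and u.

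Move the corner z−e₂ to z′ = z + (x−z)/M. Replace the room of vz by the convex room (q, r, z′, z−e₁) between x and z. Its wall joins q to z−e₁. The sides p → (−1,−1) and r → p are closed.

**Step 3: tilting.** In each room, two gate heads lie on the segment between their guards. In the pentagon these guards are v and u. Move both heads a distance M⁻² perpendicular to that segment, towards the wall. We keep referring to points by their unperturbed coordinates (X,Y).

The *cone* of a side ab with guard g is the convex angle agb. The construction has the following property.

> (∗) Let ab be a gate of g. Among the vertices and guards of its room other than g, a and b, exactly one lies in the cone of ab. This *target* is in the interior of the cone. It is the common end of the wall and another guard's gate.

To check this, first take the room between (0,0) and (M,0).

- The cone at (0,0) is spanned by (1, M⁻²) and approximately (0,1). Its target is (M+1,1).
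- The cone at (M,0) is spanned by (−1, M⁻²) and approximately (1,1). Its target is (0,1).

The same argument applies to the room between x and z. It also applies to v and u in the pentagon, since q and x lie below the X-axis.

Finally, the cone of pq at x is spanned by approximately (−4,2) and (2,1). It contains the direction (−5,3) from x to (0,1). It contains neither the direction (−5,2) to v nor the almost horizontal directions to the far end of the room. This proves (∗).

Call the segment from a guard to one of its targets a *beam*. The coordinates also show the following.

> (∗∗) Two beams cross exactly when they enter the same room, except that the beams of u and x in a pentagon do not cross.

The remaining steps preserve both properties and the convexity of the rooms.

**Step 4: k−1 corners.** In each island, choose a side whose tail is not a shared corner p. Subdivide it with k−4 new corners very close to its tail. The new short sides are closed. If the side was a gate, its long remainder is now the gate, and the room's vertex moves to the new tail.

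**Step 5: screens.** Skip this step if ℓ = 0. For each side a → b with guard g, let d be the vector b−g turned slightly away from a. For a small η > 0, put

b_j = b + jηd for 0 ≤ j ≤ ℓ.

The points b₁, …, b_ℓ lie just outside the cone of ab. The triangle abb_ℓ is the *screen* of the side, and ab₁, …, ab_ℓ are its *screen edges*. If ab is a gate, move the room's vertex b to b_ℓ. The screen then lies between the island and the room.

This creates no overlap at an unshared corner b. The next side, and its room if it has one, leave b in directions pointing strictly into the next cone, whereas d is almost radial. Two rooms that met at b had diverging sides there. So an empty region remains along the chain b₀…b_ℓ.

At a shared corner p, make the following specific choices.

1. For the side of v ending at p, use d = (3,−2). Move the corner of x's island from p to p_ℓ, together with the vertex of the pentagon.
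2. For the side of x now ending at p_ℓ, use d = (−5,3), with η² in place of η.

Both vectors point out of the cones of their sides. Counterclockwise around p_ℓ, the approximate directions

(6,−1), (−1,1), (−3,2), (−5,3), (1,−1)

begin, in turn, the pentagon, the screen of v, an empty angle, the screen of x, and the island of x. So there is no overlap here either, and both chains border an empty region.

The *core* is the union of all islands, screens and rooms. Draw the following edges:

- the edges from each guard to its k−1 corners;
- the closed sides;
- the screen edges and the chain edges b_{j−1}b_j;
- the room sides that are not gates.

Gates themselves are not edges. The core is a thickening of Γ′ whose boundary consists of edges. Every vertex other than a guard lies on this boundary.

**Step 6: filling.** Enclose the core in a large triangle, and perturb all vertices into general position. The rest of the triangle consists of polygonal *holes*, one for each face of Γ′.

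Triangulate the holes with straight diagonals, and subdivide every diagonal into a path with K vertices. Draw a cap in each triangle by Floater's theorem. A cap has at most 3(K−1) boundary vertices, and so at most 15K vertices. Perturb the new vertices slightly into general position.

This gives a plane straight-line graph G, with rational coordinates, in polynomial time.

**Lemma 7.** The graph G is min(k−1, 5)-connected. Add one beam at every guard and, if k ≥ 6, complete every cap to a clique. The resulting graph is k-connected.

*Proof.* Caps that meet along a diagonal share K vertices. The holes on the two sides of an edge of Γ are joined by K disjoint paths: for each of K guards inside that edge, take the path tail–guard–head of one of its gates.

By Lemma 5 and the facts in Section 2.2, the set of all non-guards is therefore 5-robust. If k ≥ 6, it becomes k-robust when the caps are completed. Each guard has k−1 neighbours in this set, and a beam gives it one more. ∎

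### 4.2 Which edges a guard can acquire

Let F consist of the closed sides, the screen edges and the walls.

**Lemma 8.** Let g be a guard, and let y be a vertex of G other than g and its corners. If gy is a beam, it crosses exactly ℓ edges of G, all in F. Otherwise it crosses more than ℓ edges of F.

*Proof.* The point y lies in the open cone of some side a → b of g. Every screen edge of ab spans this cone. The part of the open cone up to ab_ℓ lies in the island and the screen, and contains no vertex. So gy crosses the ℓ screen edges. If ab is closed, gy also crosses ab, and we are done.

Suppose ab is a gate. If y is its target, the rest of gy lies in the convex room and crosses nothing. Otherwise, by (∗), the segment leaves the room through one of the two sides at the target. One of these is the wall. If ℓ ≥ 1, the other is a screen edge. Either gives a further crossing with F.

It remains to treat ℓ = 0, when the segment enters the island of another guard g′. By (∗), it passes between g′ and the target. Up to symmetry and the small displacements, there are three cases.

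1. We have g′ = (0,0), and the segment runs leftwards in the strip 0 < Y < 1.
2. We have g = x and g′ = (0,0), and the segment meets X = 0 at a height between 1/2 and 1.
3. We have g = z and g′ = x, and near x the segment runs upwards in the strip 7 < X−Y < 8.

In cases 1 and 2, it leaves the island through the side from (−1,−1) to (0,1). Either this side is closed, or the segment crosses the room behind it and meets its wall X = −1. In case 3, it leaves through pq and meets the pentagon's wall Y = 1.

No vertex lies on these routes. In particular, corners added near the target in Step 4 lie on the other side of the ray from g through the target. So gy crosses an edge of F. ∎

**Lemma 9.** The set F is contained in a spanning tree of G.

*Proof.* Since G is connected, it suffices to show that F is a forest. Every screen edge ends in a leaf of F, except the edge between (0,1) and p_ℓ at an AND vertex. Delete the edges that end in leaves, and direct each exceptional edge towards (0,1). The closed sides are already directed.

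Every vertex now has at most one outgoing edge. There is no directed cycle, because every island has a gate, and the only passage between islands leads from x to v. Finally, the walls form a matching, and their ends have no outgoing edge. So F is a forest. ∎

### 4.3 Correctness

Let H be any spanning subgraph of G that contains F. We show that H has a k-connected ℓ-plane geometric augmentation if and only if Γ has a valid orientation. Taking H = G, or the tree from Lemma 9, then proves both parts of Theorem 2.

**From an augmentation to an orientation.** Consider an ℓ-plane geometric augmentation of H with minimum degree at least k. A guard has only k−1 corners, so by Lemma 8 the augmentation contains one of its beams. Choose one such beam for each guard, and say that the guard *uses* the beam's room. Each beam already crosses ℓ edges of F, so no two chosen beams cross.

An edge of Γ with t inner guards has t+1 rooms. By (∗∗), these guards use distinct rooms. Hence at least one of the two end rooms is used by an inner guard. Direct the edge away from such an end.

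The guard at an OR vertex uses one of its three rooms, so the corresponding edge is incoming.

At an AND vertex, suppose the special edge is outgoing. Then v cannot use the room of that edge, so it uses the pentagon. By (∗∗), neither u nor x uses the pentagon. Thus x uses the room between x and z, and z does not. Both non-special edges are incoming, so the orientation is valid.

**From an orientation to an augmentation.** Given a valid orientation, choose rooms as follows.

- Each inner guard of an edge uses its room that is nearer to the tail of that edge.
- The guard at an OR vertex uses the room of an incoming edge.
- At an AND vertex whose special edge is incoming, v uses the room of that edge and x uses the pentagon.
- At every other AND vertex, v uses the pentagon and x uses the room between x and z.

By (∗∗), the corresponding beams do not cross. Add them to G and, if k ≥ 6, complete every cap to a clique. The result contains H, and it is k-connected by Lemma 7.

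It remains to count crossings. Each beam crosses exactly ℓ edges. These are screen edges, and each is crossed only once. This finishes the cases k = 4, 5.

Let k ≥ 6. Enlarge the triangle of each cap by attaching a very thin triangle along each side that is a diagonal. The resulting polygon is convex and avoids the interior of the core. It overlaps only the polygons of the at most three caps across those diagonals. If the last perturbation in Step 6 is small enough, the polygon contains all vertices of its cap, and hence the whole clique.

An edge of a completed cap therefore crosses only edges of at most four such cliques. Its number of crossings is at most

$$4\binom{15k}{2}<450k^2\le\ell .$$

So the augmentation is ℓ-plane. ∎

## 5. Remaining cases

Corollary 3 classifies feasibility for every crossing-free problem in [1, Theorem 1]. Among the 1-plane problems of that theorem, Theorem 2 settles the geometric cases k = 4, 5. The topological cases with k ≤ 4 are always feasible on at least six vertices [1]. We leave open 1-plane feasibility for k = 3 in the geometric setting and for k = 5 in the topological setting.
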